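\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{nota}[prop]{Notation}
\newtheorem{const}[prop]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\hh}{\mathrm{HH}}
\newcommand{\thh}{\mathrm{THH}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\fr}{\mathrm{Frac}}
\newcommand{\spec}{\mathrm{Spec}}
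\newcommand{\umap}{\underline{\mathrm{Map}}}
\newcommand{\te}{\otimes}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\qfr}{\mathfrak{q}}

\title{Nilpotence and smoothing in formal deformations of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study formal deformations of a proper dg-algebra over a field of characteristic zero which is a complete intersection, in the sense that the Koszul bimodule on finitely many Hochschild classes is perfect. We prove that if these classes lift to a formal deformation, then its Kodaira--Spencer classes are nilpotent on the generic fiber. It follows that a deformation which is a smoothing to first order has smooth generic fiber. The algebra and the classes are assumed to be defined over a finitely generated ring. The deformation may be curved, and need not be algebraizable or defined over such a ring.
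\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic zero and let $X$ be a $k$-scheme with hypersurface singularities. One can recognize a smoothing of $X$ over $k[[t]]$ from its first order term. If this term generates the sheaf $T^1_X$, then the total space is regular, and Sard's theorem shows that the generic fiber is smooth. The algebraic fact behind this is that a power series without constant term is nilpotent modulo its partial derivatives. It is proved by examining the points of the critical locus, and it is false in positive characteristic.

We prove a corresponding statement for formal deformations of linear $\infty$-categories. Here the critical locus has no points to examine, and there may be no algebraic family from which the deformation is induced.
\\

\textbf{Generators after Blanc, Katzarkov and Pandit.} Let $\ccal$ be the $\infty$-category of modules over a proper dg-algebra $A$. By \cite[Thm 1.1]{BKP}, compactly generated formal deformations $\{\ccal_i\}_i$ of $\ccal$ over $k[[t]]$ correspond to actions of the $\mathbb{E}_2$-algebra $k[u]$ on $\ccal$, where $u$ acts by the first order class in $\hh^2(A)$. Since $u$ is nilpotent on any compact generator $E$, the fiber of $u:E\to E[2]$ is another generator, and this one deforms. Lowen and Van den Bergh \cite{LV} use the same object to remove the curvature of a Maurer--Cartan element.

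This generator deforms to a $t$-torsion object, so its endomorphism algebra vanishes on the generic fiber. What survives on the generic fiber, whichever generator is chosen, is Hochschild cohomology. We therefore replace $E$ by the identity functor of $\ccal$. On the identity functor, $u$ need not be nilpotent. Compactness of its fiber is the categorical form of regularity of the total space, and in that case $u$ is nilpotent exactly when $\ccal$ is smooth. The smoothing problem asks whether the Kodaira--Spencer class, which lifts $u$, becomes nilpotent once $t$ is inverted.
\\

\textbf{Earlier work.} Rennemo, Segal and Van den Bergh \cite{RSV} prove generic smoothness for algebraic families of ordinary algebras which are finite over a commutative ring, using the theory of polynomial identity rings. They expect a version for dg-categories. Pomerleano and Seidel \cite[\S 3.1]{PS} obtain smoothness of a generic fiber from an additional relation in Hochschild cohomology, which in their situation is supplied by symplectic geometry. Petrov, Vaintrob and Vologodsky \cite{PVV} relate the Kodaira--Spencer class to the $p$-curvature of the Gauss--Manin connection, and prove a local monodromy theorem for families already known to be smooth and proper.

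\subsection{Main results}

For a sequence $v=(v_1,\dots,v_m)$ of Hochschild classes of $A$, let $K(v)$ be the tensor product over $A$ of the cofibers of the bimodule maps $v_i$. We call $v$ an \emph{Eisenbud system} if the $v_i$ have positive even degrees and $K(v)$ is a perfect bimodule. The model is the system of cohomology operators of a complete intersection \cite{Eis}. The system is \emph{arithmetic} if $A$ and $v$ are defined over a finitely generated subring of $k$. This is automatic for finite dimensional algebras and for derived categories of proper schemes.

A formal deformation of $A$ over $\Lambda=k[[x_1,\dots,x_r]]$ is a Maurer--Cartan element $c$ of the Hochschild complex, possibly with curvature. It has a Hochschild cohomology ring $\hh^*(c)$ and Kodaira--Spencer classes $\kappa_i=[\partial c/\partial x_i]\in\hh^2(c)$.

\begin{theo}\label{introA}\emph{(See Theorem \ref{thmnil}).} ---
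Let $k$ be a field of characteristic zero, let $A$ be a proper $k$-algebra and let $c$ be a formal deformation of $A$ over $\Lambda$. Suppose that some arithmetic Eisenbud system of $A$ lifts to $\hh^*(c)$. Then $\kappa_1,\dots,\kappa_r$ are nilpotent in $\hh^*(c)\te_\Lambda\fr(\Lambda)$.
\end{theo}

The generic fiber may be singular in this statement. The theorem then says that the deformation is tangent to the locus where these singularities persist. The first order classes of $c$ always lift, namely to the $\kappa_i$, so we obtain a criterion whose hypothesis involves only the first order term of $c$.

\begin{theo}\label{introB}\emph{(See Theorem \ref{thmsmooth}).} ---
Let $c$ be a formal deformation of $A$ over $\Lambda$ whose first order classes form an arithmetic Eisenbud system. Then the generic fiber has finite dimensional Hochschild cohomology, and the support of $\hh^*(c)$ in the cotangent bundle of the base is isotropic along every arc. If $r=1$, a power of $t$ times the identity functor of $\{\ccal_i\}_i$ factors through a formal family of compact endofunctors.
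\end{theo}

The last assertion says that the identity functor becomes compact when $t$ is inverted. This is the sense in which the generic fiber is smooth. Since no algebraic family is required, Theorem \ref{introB} also applies to deformations produced by obstruction theory. This gives a converse to statements of Bogomolov--Tian--Todorov type.

\begin{cor}\emph{(See Corollary \ref{corbtt}).} ---
Suppose that $A$ has an arithmetic Eisenbud system in degree $2$. If the Hochschild Lie algebra of $A$ is homotopy abelian, for instance if $\hh^{\mathrm{odd}}(A)=0$, then $A$ is smooth.
\end{cor}

The proof of Theorem \ref{introA} has two parts. We first show that a counterexample could be approximated by one defined over $\Z_p[[t]]$, with $p$ large compared to the size of the special fiber. We then reduce modulo $p$ and compare the traces of the $p$th tensor power of a bimodule over $\F_p$ and over $\F_p[t]$. The comparison is linear over $\F_p[[t^p]]$. The ranks coming from the relative trace are multiples of $p$, while those coming from the absolute trace are smaller than $p$. This bounds the relative trace, and topological Hochschild homology carries the bound back to characteristic zero. The use of cyclic powers and their Tate cohomology is due to Kaledin \cite{Kal}, and its formulation through $\thh$ to Mathew \cite{Mat}. A commutative precedent for the divisibility argument is Schr\"oer's theorem that Tjurina numbers on generic fibers are multiples of $p$ \cite{Sch}.

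We do not know whether the arithmetic hypothesis on the special fiber can be removed.

\subsection{General conventions}

\begin{itemize}
\item The letter $k$ denotes a field of characteristic zero. Tensor products of complexes are derived, and $M/a$ denotes the cofiber of $a$ on a complex $M$. We write $\pi_j=H^{-j}$.
\item An algebra over a commutative ring $\Lambda$ is an $\mathbb{E}_1$-algebra in $\Lambda$-modules. We present it by a dg-algebra or a strictly unital $A_\infty$-algebra. It is \emph{proper} if it is perfect over $\Lambda$. A \emph{bimodule} is a module over $A^e=A\te_\Lambda A^\op$, and $A$ is \emph{smooth} if it is a perfect bimodule.
\item We set $A^\vee=\umap_\Lambda(A,\Lambda)$, and $\tr(M)=A\te_{A^e}M$ for a bimodule $M$.
\item A complex $M$ over a noetherian ring is \emph{almost perfect} if the $\pi_jM$ are finitely generated and vanish for $j\ll0$. The dimension, or the rank, of a complex is that of its total homology.
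\end{itemize}

\section{Reminders on Koszul bimodules and deformations}

We collect the finiteness properties which follow from the existence of an Eisenbud system. The formal properties of Koszul objects are standard, see \cite{BIK}.

\subsection{Koszul bimodules}

\begin{nota}
Let $A$ be a $\Lambda$-algebra. For $v\in\hh^d(A)$ with $d$ even, let $K_v$ be the cofiber of $v:A[-d]\to A$. For a sequence of such classes we set $K(v_1,\dots,v_m)=K_{v_1}\te_A\dots\te_AK_{v_m}$. The class $v$ acts naturally on every left module or bimodule $M$, with cofiber $K_v\te_AM$. It acts similarly on right modules.
\end{nota}

\begin{lem}\label{lemkos}
Each $v_i$ acts nilpotently on $K(v)\te_AM$. If each $v_i$ acts nilpotently on $M$, then $M$ lies in the thick subcategory generated by $K(v)\te_AM$.
\end{lem}

\begin{proof}
The objects on which a class acts nilpotently form a thick subcategory, so it suffices to treat one class $v$. By naturality $v^2$ vanishes on the cofiber of $v$. If $v^n$ vanishes on $M$, then $M$ is a retract of the cofiber of $v^n$, which is an iterated extension of shifts of the cofiber of $v$.
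\end{proof}

\begin{df}
Let $A$ be a proper $\Lambda$-algebra. An \emph{Eisenbud system} is a finite sequence $v$ of Hochschild classes of positive even degrees such that $K(v)$ is a perfect bimodule. If $\Lambda=k$, the system is \emph{arithmetic} if $(A,v)$ is obtained by base change from a proper algebra $A_Q$ over a finitely generated subring $Q\subseteq k$ and classes in $\hh^*(A_Q)$.
\end{df}

\begin{rema}\label{remspread}
Let $M$ be an $A_Q$-bimodule which is perfect over $Q$, and suppose that $M\te_Qk$ is a perfect bimodule. Then $M$ becomes a perfect bimodule after enlarging $Q$. Indeed, after enlarging $Q$ there is a map from a perfect bimodule to $M$ which is an equivalence over $k$. Its cofiber is perfect over $Q$, so it vanishes after one more enlargement.
\end{rema}

\begin{rema}\label{remfilt}
Let $M$ be a bimodule with bounded cohomology and let $v:M\to M[d]$ be a map with $d>0$. Then $M[v^{-1}]\simeq0$, so $M$ is the colimit of the fibers of the $v^n$. Thus $M$ has an exhaustive increasing filtration with quotients $\fib(v)[dn]$ for $n\geq0$.
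\end{rema}

\begin{lem}\label{lemeis}
Let $\Lambda$ be noetherian and let $A$ be a proper $\Lambda$-algebra with an Eisenbud system $v$.
\begin{enumerate}
\item If $K$ is a perfect bimodule, then so is $K\te_AA^\vee$.
\item If $v'$ is a finite sequence of even classes and each $v_i$ is nilpotent modulo the ideal generated by $v'$, then $K(v')$ is perfect.
\item The complex $\tr(A^\vee)$ is almost perfect, and $\hh^*(A)$ is a finitely generated $\Lambda[v]$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The endomorphism algebra of the right module $A^\vee$ is $A$, which is bounded. Hence the $v_i$ act nilpotently on this module. The right module $A^\vee\te_AK(v)$ lies in the thick subcategory generated by $A^\vee\te_\Lambda A$, so it is perfect. By Lemma \ref{lemkos}, $A^\vee$ is a perfect right module. Therefore $A\te_\Lambda A^\vee$ is a perfect bimodule, which proves the claim.

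(2) The $v_i$ act nilpotently on $K(v')$. So $K(v')$ lies in the thick subcategory generated by $K(v)\te_AK(v')$, and hence in that generated by $K(v)$.

(3) By (1), the trace of $K(v)\te_AA^\vee$ is perfect. By Remark \ref{remfilt}, if $M$ is bounded and $\tr(K_{v_i}\te_AM)$ is almost perfect, then so is $\tr(M)$. This gives the first claim. The Hochschild complex is the dual of $\tr(A^\vee)$, so $\hh^j(A)=0$ for $j\ll0$. Let $H_i$ be the cohomology of $\umap_{A^e}(K(v_1,\dots,v_i),A)$. It is bounded below, $H_m$ is finitely generated over $\Lambda$, and $H_{i-1}/v_iH_{i-1}$ embeds in $H_i$. The graded Nakayama lemma shows by descending induction that $H_0=\hh^*(A)$ is finitely generated over $\Lambda[v]$.
\end{proof}

\begin{rema}\label{remsupp}
Let $R$ be a noetherian commutative graded ring, let $h\in R$ be homogeneous and let $H$ be a finitely generated graded module. If $H'$ is an extension of the kernel and the cokernel of $h$ on $H$, then $\mathrm{Supp}\,H'=\mathrm{Supp}\,H\cap V(h)$ by Nakayama's lemma. We will apply this to the cohomology of a cofiber of $h$.
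\end{rema}

\subsection{Formal deformations}

\begin{nota}
Let $A$ be a proper $k$-algebra with Hochschild complex $C(A)$, and let $\Lambda=k[[x_1,\dots,x_r]]$. A \emph{formal deformation} of $A$ over $\Lambda$ is an element $c\in C^2(A)[[x]]$ without constant term such that $dc+c\circ c=0$, where $\circ$ is Gerstenhaber's circle product. We denote by $\hh^*(c)$ the cohomology of $C(A)[[x]]$ for the differential $d+[c,-]$. It is a graded commutative $\Lambda$-algebra with a reduction map to $\hh^*(A)$. The \emph{Kodaira--Spencer classes} are $\kappa_i=[\partial c/\partial x_i]$, and their reductions are the \emph{first order classes} of $c$.

An \emph{arc} is a $k$-algebra map $\gamma:\Lambda\to k[[t]]$ given by series $\gamma_i=\gamma(x_i)\in tk[[t]]$. The Kodaira--Spencer class of $\gamma^*c$ is the image of $\sum_i\dot\gamma_i\kappa_i$, where $\dot\gamma_i=d\gamma_i/dt$.
\end{nota}

\begin{lem}\label{lemnoeth}
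Suppose that an Eisenbud system of $A$ lifts to a sequence $v$ in $\hh^*(c)$, and set $R=\hh^{\ev}(c)$. Then $\hh^*(c)$ is a finitely generated $\Lambda[v]$-module. For every arc $\gamma$, the map $R\te_\Lambda k[[t]]\to\hh^*(\gamma^*c)$ from the ordinary tensor product has nilpotent kernel.
\end{lem}

\begin{proof}
By the perturbation lemma, $\hh^*(c)$ is computed by a differential on $\hh^*(A)\te_k\Lambda$. Hence each $\hh^j(c)$ is finitely generated over $\Lambda$. Let $c_i$ be the restriction of $c$ to $x_1=\dots=x_i=0$. The cokernel of $x_i$ on $\hh^*(c_{i-1})$ embeds in $\hh^*(c_i)$. The first claim follows from Lemma \ref{lemeis}(3) by descending induction, using Nakayama's lemma in each degree.

The complex for $\gamma^*c$ is obtained from the above model by the flat base change $\Lambda\to\Lambda[[t]]$, followed by taking the cofibers of the elements $x_i-\gamma_i$. By Remark \ref{remsupp}, the support of the finitely generated module $\hh^*(\gamma^*c)$ is all of $\spec(R\te_\Lambda k[[t]])$. Its annihilator is therefore nilpotent.
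\end{proof}

\begin{rema}\label{remuncurve}
Let $c$ be a formal deformation over $k[[t]]$ with first order class $u$. Let $A'$ be the endomorphism algebra of the fiber of the map of modules $u:A\to A[2]$. It is Morita equivalent to $A$. By \cite[Thm 1.1]{LV}, Keller's equivalence of $B_\infty$-algebras $C(A)\simeq C(A')$ carries $c$, up to gauge equivalence, to a deformation without curvature. See also \cite[Thm 1.2]{BKP}. These operations preserve the ring $\hh^*(c)$, its reduction map and the Kodaira--Spencer class. They also preserve arithmetic Eisenbud systems, since $A'$ depends only on one element of $H^2(A)$.

We may thus assume that $c$ is given by an $A_\infty$-algebra $\acal=H[[t]]$ without curvature, where $H$ is any chosen minimal model of $A$. Then $\hh^*(c)$ is the Hochschild cohomology of the proper $k[[t]]$-algebra $\acal$. The associated formal family $\{\ccal_i\}_i$ consists of the categories of modules over the $\acal/t^i$.
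\end{rema}

\begin{nota}\label{notatau}
Let $B$ be a noetherian ring which is complete along an ideal $J$, and let $\acal$ be a proper $B$-algebra. For a bimodule $N$ we denote by $\tau(N)$ the derived $J$-completion of $\tr(N)$. Suppose that $\tr(N)\te_BB/J$ is almost perfect. Then $\tau(N)$ is almost perfect, by the derived Nakayama lemma. For the same reason its formation commutes with base change along maps $(B,J)\to(B',J')$ of such pairs. For any bimodule $K$ we have
\begin{equation}\label{eqdual}
\umap_B(\tau(K\te_\acal\acal^\vee),B)\simeq\umap_{\acal^e}(K,\acal).
\end{equation}
\end{nota}

\section{Cyclic traces in positive characteristic}

In this section $p$ is an odd prime, and $\acal$ is a $\Z_p[t]$-algebra such that $A=\acal/t$ is proper over $\Z_p$. A bar denotes reduction modulo $p$. We view $A$-bimodules as $\acal$-bimodules by restriction. We prove an upper and a lower bound for the Tate cohomology of cyclic traces, and combine them in Proposition \ref{propkey}.

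\subsection{Absolute and relative traces}

\begin{const}\label{consttrace}
Let $M$ be a bimodule over a $\Lambda$-algebra $D$. Let $S_\bullet$ be the $p$-fold cover of the simplicial circle. Placing $M$ at its $p$ vertices and $D$ along its edges gives a simplicial object $[n]\mapsto(M\te_\Lambda D^{\te_\Lambda n})^{\te_\Lambda p}$ with an action of the cyclic group $C_p$. We denote its realization by $T_\Lambda(M)$. The underlying complex is $\tr(M^{\te_Dp})$.

A fiber sequence $M'\to M\to M''$ induces a finite equivariant filtration of $T_\Lambda(M)$. Its extreme quotients are $T_\Lambda(M')$ and $T_\Lambda(M'')$, and the others are induced from the trivial group. Hence $M\mapsto T_\Lambda(M)^{tC_p}$ is an exact functor. It remains exact if we complete or localize $T_\Lambda(M)$ before taking the Tate construction.
\end{const}

\begin{nota}
For an $\bar\acal$-bimodule $M$ we set
$$W(M)=T_{\F_p[t]}(M),\qquad Y(M)=T_{\F_p}(M).$$
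The functor $Y$ is defined on all modules over $\bar\acal\te_{\F_p}\bar\acal^\op$. We give it values in complexes of $\F_p[z][C_p]$-modules, where $z$ acts by left multiplication by $t$ on all $p$ copies of $M$ at once. Thus $Y$ takes the endomorphism $t$ of $M$ to $z$, while $W$ takes it to $t^p$.
\end{nota}

The next lemma is a version with coefficients of the construction of the Gauss--Manin connection in \cite{PVV}.

\begin{lem}\label{lemtriangle}
For every $\bar\acal$-bimodule $M$ there is a fiber sequence of complexes of $\F_p[z][C_p]$-modules
$$W(M)[1]\longrightarrow Y(M)\longrightarrow W(M),$$
where $z$ acts on the outer terms by $t^p$.
\end{lem}

\begin{proof}
Choose dg-models of $\bar\acal$ and $M$ which are K-flat over $\F_p[t]$. Let $X_\bullet$ be the simplicial complex of vector spaces defining $Y(M)$. It is a levelwise K-flat module over the simplicial ring $O_\bullet=\F_p[t_s:s\in S_\bullet]$, and $z$ acts by the invariant element $\prod_{s\in S_0}t_s$. Let $I$ be the kernel of the map $O_\bullet\to\F_p[t]$ sending every $t_s$ to $t$. Then $X/IX$ computes $W(M)$.

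Let $L$ be the kernel of the augmentation $\F_p[S_\bullet]\to\F_p$ of simplicial vector spaces. Its homotopy is $\F_p$ in degree $1$, with trivial $C_p$-action. We have $I^j/I^{j+1}=\F_p[t]\te\mathrm{Sym}^jL$, and $\mathrm{Sym}^jL\simeq(\bigwedge^j\F_p)[j]$ vanishes for $j\geq2$. The $I$-adic filtration is finite in each polynomial degree, so $I^2$ is acyclic. Therefore $|I^2X|\simeq|I^2|\te_{|O|}|X|\simeq0$. Finally $IX/I^2X=(X/IX)\te L$ computes $W(M)[1]$. Since $z\equiv t^p$ modulo $I$, the lemma follows.
\end{proof}

\begin{lem}\label{lemupper}
Suppose that $\dim\bar A\leq a$. Let $P$ be a retract of an $A$-bimodule which is an iterated extension of $b$ shifts of $A^e$. Then $\dim_{\F_p}\pi_iY(\bar P)^{tC_p}\leq2ab$ for every $i$.
\end{lem}

\begin{proof}
By exactness we may assume that $P=A^e$. Then $Y(\bar P)\simeq U^{\te p}$, where $U=\bar A\te_{\bar\acal}\bar A\simeq\bar A/t$ has dimension at most $2a$. The functor $U\mapsto(U^{\te p})^{tC_p}$ is exact, and every homotopy group of $\F_p^{tC_p}$ has dimension one.
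\end{proof}

\subsection{Comparison with characteristic zero}

We use the following results on topological Hochschild homology. Here $\s[t]$ denotes the spherical monoid algebra of $\mathbb{N}$, and $R[t]=R\te\s[t]$.

\begin{itemize}
\item Let $\mathcal{B}$ be the $p$-completion of $\thh(\Z_p/\s[x])$, where $x\mapsto p$. Then $\pi_*\mathcal{B}=\Z_p[\sigma]$ with $\sigma\in\pi_2$, and $\mathcal{B}/p\simeq\mathcal{B}\te_{\s[x]}\s\simeq\thh(\F_p)$. See \cite[Prop 11.10]{BMS}.
\item The Frobenius of $\thh(\F_p[t])$ descends to $\thh(\F_p[t]/\s[t])=\thh(\F_p)[t]$ and sends $t$ to $t^p$, by \cite[Const 11.5]{BMS}. The Frobenius of $\thh(\F_p)$ sends $\sigma$ to a unit, by \cite[Cor IV.4.13]{NS}.
\item Applying the Tate diagonal levelwise gives a map $\thh(D,M)\to\thh(D,M^{\te_Dp})^{tC_p}$, which is natural and lax symmetric monoidal in the pair $(D,M)$. For $M=D$ it is the Frobenius. See \cite[\S III.3]{NS}, \cite[\S 10]{Law} and \cite[\S 6]{KMN}.
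\end{itemize}

\begin{lem}\label{lemlower}
Let $P$ be an $\acal$-bimodule in the thick subcategory generated by $A^e$. Then for every $i$ we have
$$\dim_{\F_p}\pi_iW(\bar P)^{tC_p}\geq p\cdot\dim_{\Q_p}\tr(P)[1/p].$$
\end{lem}

\begin{proof}
Consider the maps of $\mathbb{E}_\infty$-rings
$$\thh(\Z_p[t])\longrightarrow\mathcal{B}[t]\longrightarrow\thh(\F_p)[t]\stackrel{\psi}{\longrightarrow}\F_p[t]^{tC_p},$$
where $\psi$ is the Frobenius followed by the augmentation. The Frobenius with coefficients, followed by the projection to $W(\bar P)$, is linear over their composite. It induces a natural transformation of exact functors
$$\alpha_P:\thh(\acal,P)\te_{\thh(\Z_p[t])}\F_p[t]^{tC_p}\longrightarrow W(\bar P)^{tC_p}.$$

We claim that $\alpha_P$ is an equivalence. It suffices to treat $P=A^e=A\te_{\Z_p[t]}\acal$. The map of pairs $(\Z_p[t],A)\to(\acal,A\te_{\Z_p[t]}\acal)$ induces equivalences on the source and the target of $\alpha$. So we may replace $\acal$ by $\Z_p[t]$, and $P$ by a perfect $\Z_p[t]$-module. By exactness we are reduced to $P=\Z_p[t]$, where $\alpha_P$ is the identity.

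Set $X=\thh(\acal,P)\te_{\thh(\Z_p[t])}\mathcal{B}[t]$. This is a perfect $\mathcal{B}$-module, because for $P=A^e$ it is $A\te_{\Z_p}\mathcal{B}$. The rationalization of $\thh(\Z_p)$ is the free $\mathbb{E}_\infty$-algebra over $\Q_p$ on $\Omega^1_{\Q_p/\Q}[1]$. As $\pi_1\mathcal{B}=0$, its map to $\mathcal{B}[1/p]$ factors through the augmentation to $\Q_p$. Hence $\thh(\Z_p[t])\to\mathcal{B}[1/p][t]$ factors through $\Q_p[t]$, and
$$X[1/p]\simeq\tr(P)[1/p]\te_{\Q_p}\mathcal{B}[1/p].$$
So the finitely generated $\Z_p$-module $\pi_0X[\sigma^{-1}]\oplus\pi_1X[\sigma^{-1}]$ has rank $\rho=\dim\tr(P)[1/p]$. It follows that the homotopy of $X[\sigma^{-1}]/p$ has dimension at least $\rho$ over $\F_p[\sigma^{\pm1}]$.

By the claim, $W(\bar P)^{tC_p}$ is the base change of $X[\sigma^{-1}]/p$ along $\psi$. Through $\psi$, the ring $\pi_*\F_p[t]^{tC_p}$ is free over $\F_p[t][\sigma^{\pm1}]$ on $p$ even and $p$ odd generators. This gives the inequality.
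\end{proof}

\subsection{Finiteness of the generic trace}

\begin{prop}\label{propkey}
Let $\acal$ be a proper $\Z_p[[t]]$-algebra with $\dim\bar A\leq a$. Let $N$ be a bimodule which is perfect over $\Z_p[[t]]$, and let $v:N\to N[d]$ be a map with $d>0$ and fiber $P$. Suppose that:
\begin{enumerate}
\item the $A$-bimodule $P/t$ is a retract of an iterated extension of $b$ shifts of $A^e$;
\item for some $s\geq0$, the map $t^sv$ vanishes as a map of $\acal\te_{\Z_p}\acal^\op$-modules;
\item $p>2ab$.
\end{enumerate}
Then $\tau(N)$ has finite rank over $\Z_p[[t]]$.
\end{prop}

\begin{proof}
We regard $\acal$ as a $\Z_p[t]$-algebra. This does not change traces modulo $t$, so it does not change $\tau$. Let $\widehat W$ and $\widehat Y$ be the derived completions of $W$ and $Y$ along $t$ and $z$.

\emph{Step 1: finite generation.} The complex $W(\bar P)/t$ is the trace of the $p$th tensor power of a perfect $\bar A$-bimodule, so it is finite dimensional. Thus $\widehat W(\bar P)$ is perfect over $\F_p[[t]]$. By Lemma \ref{lemtriangle}, $\widehat Y(\bar P)$ is perfect over $\F_p[[z]]$. By Remark \ref{remfilt}, the complex $W(\bar N)/t$ has an exhaustive filtration whose quotients are the shifts of $W(\bar P)/t$ by $d(n_1+\dots+n_p)$, for $n_i\geq0$. Hence $\widehat W(\bar N)$ is almost perfect, and the numbers
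$$w_j=\mathrm{rank}_{\F_p[[t]]}\ \pi_j\widehat W(\bar N)_{hC_p}$$
are finite. In the same way $\tau(N)$ is almost perfect.

\emph{Step 2: the $w_j$ are bounded.} For $j\gg0$ we have $\pi_j\widehat Y(\bar P)_{hC_p}\simeq\pi_{j+1}\widehat Y(\bar P)^{tC_p}$, since $\widehat Y(\bar P)$ is bounded. By exactness, $\widehat Y(\bar P)^{tC_p}/z\simeq Y(\bar P/t)^{tC_p}$. Lemma \ref{lemupper} therefore shows that the finitely generated $\F_p[[z]]$-module $\pi_j\widehat Y(\bar P)_{hC_p}$ has rank at most $2ab$ for $j\gg0$.

By (2), the endomorphism $t^s$ of $\bar N$ factors through $\bar P$ as a map of $\bar\acal\te_{\F_p}\bar\acal^\op$-modules. So the endomorphism $z^s$ of $\widehat Y(\bar N)$ factors equivariantly through $\widehat Y(\bar P)$. Hence $\pi_j\widehat Y(\bar N)_{hC_p}$ also has rank at most $2ab$ for $j\gg0$. Lemma \ref{lemtriangle} gives exact sequences of $\F_p[[z]]$-modules
$$\pi_j\widehat Y(\bar N)_{hC_p}\longrightarrow\pi_j\widehat W(\bar N)_{hC_p}\longrightarrow\pi_{j-2}\widehat W(\bar N)_{hC_p}.$$
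The ring $\F_p[[t]]$ has rank $p$ over $\F_p[[z]]$, so for $j\gg0$ we obtain
$$p\,w_j\leq2ab+p\,w_{j-2}.$$
By (3), this forces $w_j\leq w_{j-2}$. Let $w$ be an upper bound for all the $w_j$.

\emph{Step 3: a uniform bound on Tate cohomology.} For an $\bar\acal$-bimodule $M$ set
$$r_i(M)=\dim_{\F_p((t))}\pi_i\big(\widehat W(M)[1/t]\big)^{tC_p}.$$
Let $U=\widehat W(\bar N)[1/t]$ and consider the fiber sequence $U_{hC_p}\to U^{hC_p}\to U^{tC_p}$. The middle term is complete with respect to the periodicity class in $H^2(C_p,\F_p)$, and this class is invertible on the last term. Taking the limit along it gives
$$\pi_{i+1}U^{tC_p}\simeq\lim_l\pi_{i+2l}U_{hC_p}.$$
There is no $\lim^1$ term, since the groups are finite dimensional. Thus $r_i(\bar N)\leq w$ for all $i$. Let $P_n$ be the fiber of $v^n:N\to N[dn]$. By the exactness noted in Construction \ref{consttrace}, we have $r_i(\bar P_n)\leq2w$ for all $i$ and $n$.

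\emph{Step 4: return to characteristic zero.} Fix $n$. The $A$-bimodule $P_n/t$ is perfect. So $\tau(P_n)$ is a perfect complex, say of rank $\rho_n$, and $\widehat W(\bar P_n)$ is perfect as well. Consequently $\pi_i\widehat W(\bar P_n)^{tC_p}$ is a finitely generated $\F_p[[t]]$-module of rank $r_i(\bar P_n)$. By exactness,
$$W(\bar P_n/t^e)^{tC_p}\simeq\widehat W(\bar P_n)^{tC_p}/t^{pe}.$$
Its $\pi_0$ therefore has dimension at most $4wpe+O(1)$ as $e\to\infty$. On the other hand, $\tr(P_n/t^e)[1/p]\simeq\tau(P_n)[1/p]/t^e$ has dimension at least $2e\rho_n$. We apply Lemma \ref{lemlower} to $P_n/t^e$ and let $e$ tend to infinity. This gives $\rho_n\leq2w$.

Hence the kernel of $v^n$ on $\pi_*\tau(N)$ has rank at most $2w$, for every $n$. These kernels exhaust $\pi_*\tau(N)$, because $v$ lowers the homological degree and $\tau(N)$ is almost perfect.
\end{proof}

\section{Nilpotence and smoothing in formal deformations}

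A formal deformation has infinitely many coefficients, and every prime may occur in their denominators. We first prove an approximation lemma which deals with this. We then prove the main results.

\subsection{Approximation of arcs}

\begin{lem}\label{lemarc}
Let $Q\subseteq k$ be a finitely generated subring. Let $\gamma:Q[[y_1,\dots,y_q]]\to k[[t]]$ be the $Q$-algebra map given by series $\gamma(y_i)\in tk[[t]]$, and let $\pfr$ be its kernel. For every $n\geq1$ there are a finitely generated ring $Q\subseteq Q'\subseteq k$ and a map $\gamma':Q[[y]]\to Q'[[t]]$ such that $\gamma'\equiv\gamma$ modulo $t^n$ and $\gamma'(\pfr)=0$.
\end{lem}

\begin{proof}
We have $\pfr\subseteq(y)$. The localization of $Q[[y]]$ at $(y)$ is a regular local ring with coefficient field $\fr(Q)$, and it carries the derivations $\partial/\partial y_i$. By \cite[Thms 30.6 and 30.8]{Mts}, the Jacobian criterion holds at each of its primes. So there are $f_1,\dots,f_l\in\pfr$ which generate $\pfr$ locally at $\pfr$, and an $l\times l$ minor $\delta$ of $(\partial f_i/\partial y_j)$ which is not in $\pfr$. Choose $g\notin\pfr$ with $g\pfr\subseteq(f_1,\dots,f_l)$.

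Let $e$ and $e'$ be the orders of $\gamma(\delta)$ and $\gamma(g)$, and let $n'>n+2e+e'$. Let $\gamma_0$ be the map given by the truncations of the $\gamma(y_i)$ modulo $t^{n'}$. Let $Q'$ be generated over $Q$ by the coefficients of these truncations and the inverse of the leading coefficient of $\gamma(\delta)$. In $Q'[[t]]$ we have $\gamma_0(f_i)\equiv0$ modulo $t^{n'}$, while $\gamma_0(\delta)$ is $t^e$ times a unit. Since $n'>2e$, Newton's lemma \cite[III, \S 4.5]{Bou} gives a map $\gamma'$ with $\gamma'(f_i)=0$ and $\gamma'\equiv\gamma_0$ modulo $t^{n'-e}$. Then $\gamma'(g)\neq0$. As $Q'[[t]]$ is a domain, $\gamma'(\pfr)=0$.
\end{proof}

\subsection{Nilpotence of the Kodaira--Spencer classes}

\begin{theo}\label{thmnil}
Let $k$ be a field of characteristic zero, let $A$ be a proper $k$-algebra and let $c$ be a formal deformation of $A$ over $\Lambda=k[[x_1,\dots,x_r]]$. Suppose that an arithmetic Eisenbud system of $A$ lifts to $\hh^*(c)$. Then each $\kappa_i$ is nilpotent in $\hh^*(c)\te_\Lambda\fr(\Lambda)$.
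\end{theo}

Non-nilpotence of a class need not survive approximation. We therefore replace it by the following data, which do survive.

\begin{df}\label{dfwit}
Let $Q$ be a noetherian domain and let $\acal=H[[t]]$ be an $A_\infty$-algebra over $Q[[t]]$, with $H$ free of finite rank over $Q$. Let $A=\acal/t$. Let $\kappa\in\hh^2(\acal)$ be the class of the $t$-derivative of the structure maps. A \emph{witness} for $\acal$ consists of homogeneous even classes $v$ and $h=(h_1,\dots,h_l)$ in $\hh^*(\acal)$, with $v$ of positive degree, such that:
\begin{itemize}
\item[(W1)] the reduction of $K(v,h)\te_\acal\acal^\vee$ modulo $t$ is a perfect $A$-bimodule;
\item[(W2)] for some $s\geq0$, the class $t^sv$ lies in the ideal $(\kappa,h_1,\dots,h_l)$;
\item[(W3)] the complex $\tau(K(h)\te_\acal\acal^\vee)$ has infinite rank over $Q[[t]]$.
\end{itemize}
\end{df}

The theorem will follow from Proposition \ref{propkey} and the next two statements, whose proofs we postpone. In both of them, $\acal=H[[t]]$ is a deformation over $k[[t]]$ as in Remark \ref{remuncurve}, to which an arithmetic Eisenbud system of $A$ lifts.

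\begin{prop}\label{propwit}
If $\kappa$ is not nilpotent in $\hh^*(\acal)[1/t]$, then $\acal$ has a witness.
\end{prop}

\begin{prop}\label{propapprox}
If $\acal$ has a witness, then so does some algebra $\acal'$ over $Q'[[t]]$, where $Q'\subseteq k$ is a finitely generated subring.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmnil}]
Suppose first that $r=1$ and that the conclusion fails. By Remark \ref{remuncurve} and the two propositions, we obtain an algebra $\acal'$ over $Q'[[t]]$ with a witness $(v,h)$. Set $N=K(h)\te_{\acal'}\acal'^\vee$. The $h_j$ act nilpotently on $N$. By (W2), after replacing $v$ by a power and increasing $s$, the class $t^sv$ acts on $N$ as a multiple of $\kappa$. By (W1), the fiber of $v$ on $N/t$ is a retract of an iterated extension of $b$ shifts of the free bimodule, for some $b$. Let $a$ be the rank of the free module underlying $\acal'$.

Cassels' embedding theorem \cite{Cas} states that a finitely generated domain of characteristic zero embeds in $\Z_p$ for infinitely many primes $p$. Choose such an embedding of $Q'$ with $p$ odd and $p>2ab$, and extend scalars to $\Z_p[[t]]$. The cocycle defining $\kappa$ is, up to sign, the Hochschild coboundary of the $\Z_p$-linear cochain $d/dt$. So $\kappa$ vanishes as a map of $\acal'\te_{\Z_p}\acal'^{\op}$-modules, and hence so does $t^sv$ on $N$. Proposition \ref{propkey} shows that $\tau(N)$ has finite rank. The injective base change $Q'[[t]]\to\Z_p[[t]]$ preserves this rank, by Notation \ref{notatau}. This contradicts (W3).

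Now let $r$ be arbitrary and set $R=\hh^{\ev}(c)$, a finitely generated $\Lambda$-algebra by Lemma \ref{lemnoeth}. Suppose that $\kappa_1$ is not nilpotent in $R\te_\Lambda\fr(\Lambda)$. By the Nullstellensatz there is a $\Lambda$-algebra map $\phi$ from $R$ to a finite extension of $\fr(\Lambda)$ with $\phi(\kappa_1)\neq0$. Rescaling by means of the grading, we may assume that $\phi(\kappa_1)=1$. Choose $g\in\Lambda$ nonzero such that $\Lambda'=\phi(R)[1/g]$ is finite and free over $\Lambda[1/g]$. Let $\omega_i\in\Lambda[1/g]$ be the trace of $\phi(\kappa_i)\in\Lambda'$. Then $\omega_1\neq0$, so the form $\omega=\sum_i\omega_i\,dx_i$ is nonzero.

There is an arc $\gamma$ with $\gamma(g)\neq0$ and $\gamma^*\omega\neq0$. To see this, multiply $\omega$ by a power of $g$ so that its coefficients lie in $g\Lambda$. It suffices to find an arc on which this form is nonzero. Let $\sum_i\theta_i\,dx_i$ be its part of lowest order, with the $\theta_i$ homogeneous of degree $e$. If $\sum_ix_i\theta_i\neq0$, a general line will do. Otherwise choose $\lambda,\mu\in k^r$ with $\sum_i\theta_i(\lambda)\mu_i\neq0$, and take $\gamma=t^2(\lambda+t\mu)$. The pullback is then $\sum_i\theta_i(\lambda)\mu_i\,t^{2e+2}dt$ up to terms of higher order.

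For such an arc, the element $\sum_i\dot\gamma_i\phi(\kappa_i)$ of $\Lambda'\te_\Lambda k((t))$ has nonzero trace, so it is not nilpotent. By Lemma \ref{lemnoeth}, the Kodaira--Spencer class of $\gamma^*c$ is not nilpotent in $\hh^*(\gamma^*c)[1/t]$. The Eisenbud system lifts to $\gamma^*c$, so this contradicts the case $r=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propwit}]
By Lemma \ref{lemnoeth}, the ring $R=\hh^{\ev}(\acal)$ is a finitely generated $k[[t]]$-algebra. It is bounded below, and its graded pieces are finite over $k[[t]]$. Let $\qfr$ be maximal among the homogeneous ideals which contain no power of $t\kappa$. It is prime. Let $h_1,\dots,h_l$ be homogeneous generators of $\qfr$, and set $D=R/\qfr$. This domain is bounded below, so it is nonnegatively graded.

The ring $D[1/t\kappa]$ is a graded field which is finitely generated over $k((t))$. By the Nullstellensatz its graded pieces have bounded dimension. So the graded pieces of $D$ are free $k[[t]]$-modules of bounded rank. Hence $D/tD$ has bounded Hilbert function, and its Krull dimension is at most one. Choose a homogeneous $v\in R$ of positive degree such that $D/(t,v)D$ is finite dimensional.

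Multiplication by $\kappa$ is injective on $D[1/t]$, whose Hilbert function is bounded. So it is surjective in large degrees. After replacing $v$ by a power we obtain (W2).

Every element of $R$ of positive degree is nilpotent modulo $(t,v,h)$. This applies to the lifts of the Eisenbud system, so (W1) follows from Lemma \ref{lemeis}(2) and (1).

By Remark \ref{remsupp}, the cohomology of $\umap_{\acal^e}(K(h),\acal)$ is a finitely generated $R$-module with support $V(\qfr)$. It is therefore not killed by any power of $t\kappa$, and so it is unbounded after inverting $t$. By (\ref{eqdual}) this gives (W3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propapprox}]
\emph{Step 1: an integral splitting.} By Remark \ref{remspread} we may choose a finitely generated $Q\subseteq k$ and a model $A_Q$ which has an Eisenbud system. After localizing $Q$, we may assume that $Q$ is regular and that $A_Q$ is a minimal strictly unital $A_\infty$-algebra on a free module $H_Q$, with the unit as a basis vector. We take $H=H_Q\te_Qk$.

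For every $Q$-algebra $B$, the normalized Hochschild complex of $A_Q\te_QB$ is $\mathrm{Hom}_Q(F,B)$, where $F$ is a fixed complex of free $Q$-modules computing $\tr(A_Q^\vee)$. By Lemma \ref{lemeis}(3), the complex $F$ is almost perfect and $\hh^*(A_Q)$ is finite over a polynomial ring over $Q$. By generic freeness, a single localization of $Q$ makes all the $\hh^j(A_Q)$ projective. As $Q$ has finite global dimension, $F$ is then homotopy equivalent to its homology.

We obtain deformation retractions of the Hochschild complex of $A_Q\te_QB$ onto $\hh^*(A_Q)\te_QB$, natural in $B$. The subcomplex $C^+$ of cochains of positive arity has quotient $H_Q\te_QB$. So after a further localization it has natural retractions $(\iota,\pi,\eta)$ onto its cohomology too, with $1-\iota\pi=d\eta+\eta d$ and the usual side conditions. We may also assume that $H^2(C^+)$ is free over $Q$.

\emph{Step 2: descent to a ring of finitely many series.} Let $c$ be the Maurer--Cartan element of $C^+$ which defines $\acal$. We use Kuranishi's normalization. After a gauge transformation, constructed order by order, we have $\eta c=0$. Then
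$$c=\iota\pi c-\eta(c\circ c).$$
Solving this recursively expresses every structure constant of $\acal$ as a power series, with coefficients in $Q$, in the finitely many coordinates of $\pi c$. Thus $\acal$ is defined over a subring $B\subseteq k[[t]]$ of the form $Q[[y]]/\pfr$, where the inclusion is induced by a map $\gamma$ as in Lemma \ref{lemarc}. Call this algebra $\acal_B$.

The perturbation lemma gives a deformation retraction of the Hochschild complex of $\acal_B$ onto $\hh^*(A_Q)\te_QB$, with a perturbed differential. It is compatible with all continuous base changes. In this model, a cocycle or a bounding cochain over $k[[t]]$ involves only finitely many series. We may adjoin any finite set of series to $B$, by adjoining their constant terms to $Q$ and the remainders as new variables $y_i$.

We may therefore assume that $t=\gamma(y_1)$, and that the classes in (W2) and the relation between them are defined over $B$. This reads
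\begin{equation}\label{eqrel}
y_1^s\,v=w_0\,\kappa^\circ+\sum_{j\geq1}w_jh_j\qquad\text{in }\hh^*(\acal_B).
\end{equation}
Here $\kappa^\circ$ is represented by the vector whose image under $\gamma$ is the projection of $dc/dt$.

\emph{Step 3: specialization.} Apply Lemma \ref{lemarc} with $n=s+2$, to obtain $\gamma':B\to Q'[[t]]$. Let $\acal'$ be the base change of $\acal_B$ along $\gamma'$, and let $\kappa'$ be its Kodaira--Spencer class. The structure maps of $\acal$ and $\acal'$ agree modulo $t^{s+2}$, and so do the perturbed projections. Hence the vectors representing $\gamma'(\kappa^\circ)$ and $\kappa'$ agree modulo $t^{s+1}$. The model complex has no $t$-torsion, so
$$\gamma'(\kappa^\circ)=\kappa'+t^{s+1}\beta$$
for some class $\beta\in\hh^2(\acal')$. Write $\gamma'(y_1)=t\epsilon$, where $\epsilon\equiv1$ modulo $t$, and set
$$v'=\epsilon^s\gamma'(v)-t\,\gamma'(w_0)\beta,\qquad h'=\gamma'(h).$$
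By (\ref{eqrel}), the pair $(v',h')$ satisfies (W2). Its reduction modulo $t$ becomes that of $(v,h)$ over $k$. So (W1) holds after enlarging $Q'$, by Remark \ref{remspread}.

Finally, the complex $\tau(K(h)\te_{\acal_B}\acal_B^\vee)$ is almost perfect over $B$, by Lemma \ref{lemeis}(3) and Notation \ref{notatau}. Its base changes along $\gamma$ and $\gamma'$ are the complexes in (W3) for $\acal$ and $\acal'$. Since $\gamma$ is injective on $B$, the first one computes its rank at the generic point of $\spec(B)$. By upper semicontinuity, the second has at least the same rank in each degree. So (W3) holds for $\acal'$.
\end{proof}

\subsection{Smoothings}

\begin{theo}\label{thmsmooth}
Let $k$ be a field of characteristic zero, let $A$ be a proper $k$-algebra and let $c$ be a formal deformation of $A$ over $\Lambda=k[[x_1,\dots,x_r]]$. Suppose that the first order classes of $c$ form an arithmetic Eisenbud system. Let $Z\subseteq\spec\,\Lambda[\xi_1,\dots,\xi_r]$ be the support of $\hh^*(c)$, where $\xi_i$ acts by $\kappa_i$.
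\begin{enumerate}
\item The algebra $\hh^*(c)\te_\Lambda\fr(\Lambda)$ is finite dimensional.
\item For every arc $\gamma$, the function $\sum_i\dot\gamma_i\xi_i$ vanishes at every point of the fiber of $Z$ over the generic point of $\gamma$.
\item If $r=1$, let $\acal$ be as in Remark \ref{remuncurve}. Then for some $s$, the endomorphism $t^s$ of the bimodule $\acal$ factors through a bimodule $P$ such that $P/t^i$ is a perfect $\acal/t^i$-bimodule for every $i$.
\end{enumerate}
\end{theo}

\begin{proof}
The $\kappa_i$ lift the first order classes. By Lemma \ref{lemnoeth}, $\hh^*(c)$ is finitely generated over $\Lambda[\xi]$, so (1) follows from Theorem \ref{thmnil}. Assertion (2) follows from Theorem \ref{thmnil} applied to $\gamma^*c$, together with the second part of Lemma \ref{lemnoeth}.

For (3), Theorem \ref{thmnil} gives a relation $t^s\kappa^n=0$. So $t^s$ factors through the fiber $P$ of $\kappa^n$, and $P/t$ is a perfect $A$-bimodule. Every $\acal/t^i$-bimodule has a finite filtration by $A$-bimodules, functorial and compatible with sums. Hence maps out of $P/t^i$ commute with sums, which means that $P/t^i$ is perfect.
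\end{proof}

\begin{cor}\label{corbtt}
Let $A$ be a proper $k$-algebra with an arithmetic Eisenbud system $u_1,\dots,u_r\in\hh^2(A)$. If the dg-Lie algebra $C(A)[1]$ is homotopy abelian, then $A$ is smooth. In particular, this is the case if $\hh^{\mathrm{odd}}(A)=0$.
\end{cor}

\begin{proof}
The element $\sum_ix_iu_i$ is a Maurer--Cartan element of the abelian minimal model of $C(A)[1]$. It gives a formal deformation $c$ with first order classes $u_i$ and with $\hh^*(c)\simeq\hh^*(A)\te_k\Lambda$. By Theorem \ref{thmsmooth}(1), $\hh^*(A)$ is finite dimensional. So the $u_i$ are nilpotent, and $A$ is a perfect bimodule by Lemma \ref{lemkos}. If $\hh^{\mathrm{odd}}(A)=0$, all the brackets of the minimal model vanish for reasons of parity.
\end{proof}

\begin{ex}
Let $k$ be any field for this example, and let $\acal=k[[t]][y]/(y^n-t)$ with $n\geq2$. Its first order class is, up to sign, the periodicity class of $k[y]/y^n$, which is an arithmetic Eisenbud system. For $j\geq1$ the group $\hh^{2j}(\acal)$ is the quotient of $\acal$ by the ideal $(ny^{n-1})$, and it is generated by $\kappa^j$. If $n$ is invertible in $k$, then $t\kappa=0$. If the characteristic of $k$ divides $n$, then $\kappa$ is not nilpotent on the generic fiber. So Theorems \ref{thmnil} and \ref{thmsmooth} fail in every positive characteristic.
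\end{ex}

\begin{thebibliography}{KMN}
\small

\bibitem[BIK]{BIK} D.~Benson, S.~Iyengar and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[BKP]{BKP} A.~Blanc, L.~Katzarkov and P.~Pandit, \emph{Generators in formal deformations of categories}, Compos. Math. 154 (2018).

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[Cas]{Cas} J.~W.~S.~Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. 14 (1976).

\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem[Kal]{Kal} D.~Kaledin, \emph{Spectral sequences for cyclic homology}, in Algebra, geometry, and physics in the 21st century, Progr. Math. 324, 2017.

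\bibitem[KMN]{KMN} A.~Krause, J.~McCandless and T.~Nikolaus, \emph{Polygonic spectra and TR with coefficients}, arXiv:2302.07686.

\bibitem[Law]{Law} T.~Lawson, \emph{Unwinding the relative Tate diagonal}, arXiv:2002.02034.

\bibitem[LV]{LV} W.~Lowen and M.~Van den Bergh, \emph{The curvature problem for formal and infinitesimal deformations}, arXiv:1505.03698.

\bibitem[Mat]{Mat} A.~Mathew, \emph{Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. 24 (2020).

\bibitem[Mts]{Mts} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[PS]{PS} D.~Pomerleano and P.~Seidel, \emph{The quantum connection, Fourier--Laplace transform, and families of $A_\infty$-categories}, arXiv:2308.13567.

\bibitem[PVV]{PVV} A.~Petrov, D.~Vaintrob and V.~Vologodsky, \emph{The Gauss--Manin connection on the periodic cyclic homology}, arXiv:1711.02802.

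\bibitem[RSV]{RSV} J.~V.~Rennemo, E.~Segal and M.~Van den Bergh, \emph{A non-commutative Bertini theorem}, arXiv:1705.01366.

\bibitem[Sch]{Sch} S.~Schr\"oer, \emph{Singularities appearing on generic fibers of morphisms between smooth schemes}, Michigan Math. J. 56 (2008).

\end{thebibliography}

\end{document}
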